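\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\K}{{\cal K}}

\begin{document}

\title{Equilibration of a particle in a weak 1D random potential:\\
exact amplitude, relaxation law and finite-size scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the probability that a tight-binding particle in a one-dimensional random potential of strength $w$ is found at its starting point. Luck argued that its mean stationary value behaves as $Aw^{4/3}$ at weak disorder, estimated $A\approx0.21$ numerically, and proposed a finite-size scaling law for its sum over the sites of a chain. We prove the power law for every centered distribution of finite variance, including the binary one. The amplitude $A=0.208\dots$ is obtained exactly, as a fractional moment of two Brownian excursion areas. We also determine the whole crossover in time between ballistic decay and saturation. It is given by a series over the zeros of the Airy function, and ends with an exponential relaxation at the rate $2.551\,w^{4/3}$. Finally we prove the finite-size scaling law, with its crossover exponent $2/3$, for distributions whose moments are all finite.
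\end{abstract}

\section{Introduction}

How much an isolated quantum system remembers of its initial state, and how long it takes to settle, are two basic questions in the theory of equilibration (see~\cite{ge} for a review). For a particle on a lattice, both can be addressed through the probability of return to the starting point. On a clean infinite chain this probability decays to zero. In a random potential, however weak, Anderson localization makes it saturate.

Luck~\cite{l1} studied the mean saturation value $\av Q$, and the sum $T$ of the saturation values over a chain of $N$ sites. He observed that, for a small disorder strength $w$, both are dominated by the eigenstates near the band edges. Scaling arguments and numerical data led him to the laws
\beq
\av Q\approx Aw^{4/3},\qquad \av T\approx T^{(0)}+\frac1N\,\Phi(Nw^{2/3}),
\label{luck}
\eeq
where $T^{(0)}$ refers to the clean chain. The value $A\approx0.21$ was fitted, and its analytical determination was left open. The sequel~\cite{l2} deals with other systems.

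Band-edge scaling is well understood for the density of states and the Lyapunov exponent~\cite{fl,hal,dg,ssb}. Eigenfunction moments are known inside the band~\cite{kol,ky}, but these results cannot be integrated up to the edges. The return probability has been computed at all times in the different setting of thick diffusive wires~\cite{ko}. For the white-noise model, which describes the edges, localization was proved in~\cite{dl}. The closest work to ours is that of Fyodorov~\cite{fy}, who recently found the stationary law of the Riccati variable of this model at complex energy. That law is the starting point of our calculation.

Here we compute $A$, prove both laws~(\ref{luck}), and obtain the time dependence of the return probability, which was not considered in~\cite{l1}. The continuum calculation alone does not suffice. The limits of long times and weak disorder have to be exchanged, and the states far from the edges have to be controlled. We do both without assuming that the potential has a density.

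The paper is organized as follows. Section~\ref{gal} states the results and collects some tools. The white-noise problem is solved in section~\ref{white}. We return to the lattice in section~\ref{times}, for finite rescaled times, and in section~\ref{stat}, for the stationary state. Finite-size scaling is the subject of section~\ref{fss}. Section~\ref{disc} contains a short discussion.

\section{Generalities}
\label{gal}

\subsection{Model and results}

The Hamiltonian $H$ is defined by
\beq
(H\psi)_a=\psi_{a+1}+\psi_{a-1}+V_a\psi_a,\qquad V_a=wv_a.
\eeq
The $v_a$ are independent, with a fixed common distribution such that $\av v=0$ and $\av{v^2}=1$. A bar is a disorder average and a star is a complex conjugate. The chain either has $N$ sites and Dirichlet ends, or is infinite. In the latter case the spectrum is almost surely simple and pure point~\cite{ckm}. In terms of the real normalized eigenstates $|n\rangle$ we set
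\beq
Q_{aa}=\sum_n\mean{a|n}^4,\qquad I_n=\sum_a\mean{a|n}^4,\qquad T=\sum_aQ_{aa}=\sum_nI_n.
\eeq
On the infinite chain, $Q_{00}$ is the long-time average of $P(t)=|\mean{0|\e^{-\ii Ht}|0}|^2$, and $\av Q=\av{Q_{00}}$. The natural small parameter is
\beq
h=(w^2/2)^{1/3}.
\eeq
We shall prove the following three statements.

\paragraph{Amplitude.}
Let $X_1,X_2$ be the areas under two independent standard Brownian excursions, and $Z=\frac12\big((1-\ii)X_1+(1+\ii)X_2\big)$. Then
\beq
\lim_{w\to0}\frac{\av Q}{w^{4/3}}=A=\frac{\Gamma(1/3)}{3\pi}\,\mean{Z^{2/3}}=0.208\dots
\label{resA}
\eeq
The same holds if $\av Q$ is replaced by the upper or lower limit of $\av T/N$ as $N\to\infty$.

\paragraph{Relaxation law.}
Let $-\alpha_j$ ($j\ge1$) be the zeros of $\Ai$, and
\begin{gather}
\Theta(\tau)=\sum_{j\ge1}\exp\big(-\e^{-\ii\pi/6}\alpha_j\tau\big),\\
\Pi(\tau)=2^{2/3}A+\frac23\,\tau^2|\Theta(\tau)|^2+\frac43\int_\tau^\infty\tau'|\Theta(\tau')|^2\,\dd\tau'.
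\label{Pi}
\end{gather}
Then $\av{P(t)}\approx h^2\,\Pi(h^2t)$, in the sense that for all $0<\tau_1<\tau_2$
\beq
\lim_{w\to0}\int_{\tau_1/h^2}^{\tau_2/h^2}\av{P(t)}\,\dd t=\int_{\tau_1}^{\tau_2}\Pi(\tau)\,\dd\tau.
\label{resP}
\eeq

\paragraph{Finite-size scaling.}
Assume that all moments of $v$ are finite, and let $w\to0$ and $N\to\infty$. There is a function $\Phi$, independent of the distribution of $v$, such that
\begin{align}
N\big(\av T-T^{(0)}\big)&\to\Phi(x)&&\hbox{if }Nw^{2/3}\to x\in(0,\infty),
\label{resF}\\
\frac{\av T-T^{(0)}}{Nw^{4/3}}&\to A&&\hbox{if }Nw^{2/3}\to\infty\hbox{, at any rate.}
\label{resL}
\end{align}
In particular $\Phi(x)/x^2\to A$ as $x\to\infty$.

\subsection{Band-edge variables}

The map $\psi_a\to(-1)^a\psi_a$, $v\to-v$ reverses the energy $E$ and preserves our hypotheses. It is therefore enough to treat $E\ge0$. We set
\beq
r=ha,\qquad E=2-h^2\lambda,\qquad\tau=h^2t,\qquad\K=(2-H)/h^2.
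\eeq
On the lattice, $\int\dd r$ means $h\sum_a$, and $\psi'$ is the forward difference quotient. Eigenfunctions $\psi_n(r)$ are normalized with this integral. The potential of $\K$ has a primitive $B(r)$ with steps $-\sqrt{2h}\,v_a$. It converges to a Brownian motion of variance $2r$. For $z=\lambda+\ii\eta$ with $\eta>0$, and a set $J$ of energies, let
\beq
\mu_r=\sum_n\psi_n(r)^2\delta_{\lambda_n},\quad
G_r(z)=\int\frac{\mu_r(\dd\lambda')}{\lambda'-z},\quad
S_r(J)=\sum_{\lambda_n\in J}\psi_n(r)^4,
\eeq
so that $Q_{aa}=h^2S_r(\mathbb R)$. The index $r$ is often omitted. Throughout, $h$ is small, and the positive constants $c$ and $C$ depend neither on $h$ nor on the chain.

Atoms of $\mu$ are controlled by the Green's function. The quantity
\beq
S^\eta(J)=\iint_{J^2}\frac{4\eta^2\,\mu(\dd\lambda)\mu(\dd\lambda')}{(\lambda-\lambda')^2+4\eta^2}
\eeq
increases with $\eta$. It equals $(2\eta/\pi)\int_{\mathbb R}(\im G_J)^2\dd\lambda$, where $G_J$ is the part of $G$ due to the levels in $J$. If $J$ is an interval of length at least $\eta$, comparison of the kernels gives
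\beq
S(J)\le S^\eta(J)\le C\eta\int_J\big(\im G(\lambda+\ii\eta)\big)^2\dd\lambda.
\label{atoms}
\eeq

\subsection{A local bound and the continuum limit}
\label{cont}

Let $\beta_r$ be one plus the oscillation of $B$ on $[r-1,r+1]$. The variables $\beta_r^2$ are uniformly integrable, as always for the maximum of a rescaled walk of finite variance. For $z$ in a compact subset of the upper half-plane, a bounded set $J$, and any site of a chain of rescaled length at least 3, we claim that
\beq
|G_r(z)|\le C\beta_r,\qquad\hbox{hence}\qquad\mu_r(J)\le C\beta_r.
\label{local}
\eeq
Take $r=0$, with the longer side of the chain on the right, and $\ell=c/\beta_0$. Summation by parts shows that any solution of $\K\psi=z\psi$ obeys
\[
\sup_{[0,\ell]}|\psi'-\psi'(0)|\le C\beta_0\Big(|\psi(0)|+\ell\sup_{[0,\ell]}|\psi'|\Big).
\]
For small $c$, the solution is thus close to an affine function on $[0,\ell]$, and so $\int_0^\ell|\psi|^2\ge c\ell|\psi(0)|^2$. (This is trivial if $\ell<h$.) We apply this to the resolvent kernel $G(0,s)$. The claim then follows from the identity
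\beq
\eta\int|G(0,s)|^2\dd s=\im G_0\le|G_0|.
\label{ward}
\eeq

Let $M_\ell(z)$ be the unimodular matrix which propagates $(\psi,\psi')$ over a distance $\ell$. For any fixed disc $D$, the inequalities of Doob and Gronwall, together with Cauchy's formula, give
\beq
\av{\sup_{s\le\ell,\;z\in D}\|M_s(z)\|^2}\le C\e^{C\ell}.
\label{mom}
\eeq
By the diffusion approximation~\cite[ch.~7]{ek}, these matrices converge in law, locally uniformly in $(s,z)$, to those of the white-noise operator $-\dd^2/\dd r^2+B'$.

Let $m_\pm$ be the outward logarithmic derivatives, at the site under study, of the solutions obeying the right and left boundary conditions. They are independent, with positive imaginary parts, and
\beq
-1/G=m_++m_-+hz+\sqrt{2h}\,v_a.
\label{Gm}
\eeq
Whatever lies beyond the distance $\ell$, $m_+$ belongs to the Weyl disc determined by $M_\ell$. For white noise these discs almost surely shrink to a point~\cite{dl}. Therefore, as $h\to0$ and the rescaled distance $d$ to the ends diverges, $G(z)$ converges in law to its white-noise counterpart $-1/(m_++m_-)$. By~(\ref{local}) its second moments converge as well.

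\section{Particle in a white-noise potential}
\label{white}

\subsection{Mean square Green's function}

Followed from right to left, $m=m_+$ obeys $\dd m=(m^2+z)\dd s-\dd B$. Setting $m=u+\ii\eta/y$, we have
\beq
\dd u=(u^2+\lambda-\eta^2/y^2)\dd s-\dd B,\qquad\dd y=-(2uy+y^2)\dd s.
\eeq
Its stationary density, due to Fyodorov~\cite{fy}, is proportional to $\e^{-\Xi}$, where
\beq
\Xi=y\Big(u+\frac y2\Big)^2+\frac{y^3}{12}+\lambda y+\frac{\eta^2}y.
\label{Xi}
\eeq
Indeed the drift is the sum of the gradient term $(-\partial_u\Xi,0)$, which balances the noise, and of the Hamiltonian field $(\partial_y\Xi,-\partial_u\Xi)$. The flow consists of M\"obius maps and never leaves the upper half-plane, so that this density is invariant. It is the law of $m$ because the Weyl discs shrink.

We need the mixed transform $F=\av{\exp(\ii k_1m-\ii k_2m^*)}$ for $k_1,k_2\ge0$. (The case $k_2=0$, and the factorized form of the normalization, are given in~\cite{fy}.) The substitution
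\beq
k_j=p_j+\frac{p_1p_2}{2\eta},\qquad\dd k_1\dd k_2=\Big(1+\frac{p_1+p_2}{2\eta}\Big)\dd p_1\dd p_2
\label{jac}
\eeq
maps the positive quadrant bijectively onto itself. With $z_1=z+\ii p_1$ and $z_2=z^*-\ii p_2$, the Gaussian integral over $u$ yields
\beq
F\propto\int_0^\infty\frac{\dd y}{\sqrt y}\,
\exp\Big(-\frac{y^3}{12}-\frac{(z_1+z_2)y}2+\frac{(z_1-z_2)^2}{4y}\Big).
\eeq
On the integrand, each of the operators $\partial_{z_j}^2+z_j$ acts as $-\partial_y$. Hence $F$ solves an Airy equation in each variable. Since $|F|\le1$, only the decaying solutions can occur:
\beq
F=f(p_1)f(p_2)^*,\qquad f(p)=\frac{\phi(z+\ii p)}{\phi(z)},\qquad\phi(z)=\Ai(\e^{-\ii\pi/3}z).
\eeq

Let $W=\phi'/\phi$. On the real axis $W=-\gamma+\ii\pi\nu$, where $\gamma>0$ is the Lyapunov exponent and $\nu$ the integrated density of states~\cite{hal,dg}. In the closed upper half-plane we have the differentiable expansion
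\beq
W=W_0-\frac1{4z}+O(|z|^{-5/2}),\qquad W_0=\ii\sqrt z.
\label{Wasy}
\eeq

We now write $G=\ii\int_0^\infty\e^{\ii k(m_++m_-)}\dd k$. Averages and integrals can be exchanged because $\av{y^2}$ is finite. Since $\phi''=-z\phi$, the functions $\phi^2$ and $3z\phi^2$ have the primitives $\phi'^2+z\phi^2$ and $z(\phi'^2+z\phi^2)-\phi\phi'$. Thus
\beq
\av G=\ii\int_0^\infty f^2\dd p=W',\qquad
\av{G^2}=-\int_0^\infty pf^2\dd p=\frac{W-2zW'}3.
\eeq
By~(\ref{jac}), the integral $\av{|G|^2}=\iint F^2\dd k_1\dd k_2$ factorizes into the same two integrals. It equals $|\av G|^2+\eta^{-1}\im\big(\av{G^2}\;\av G^{\,*}\big)$, that is,
\beq
\av{|G|^2}=\frac{|W'|^2}3+\frac{\im(WW'^*)}{3\eta}.
\label{G2}
\eeq
The same formula with $W_0$ in place of $W$ gives the free value $1/(4|z|)$. As $2(\im G)^2=|G|^2-\re G^2$, we obtain, locally uniformly in $\lambda$,
\beq
\lim_{\eta\to0}\frac{2\eta}\pi\,\av{(\im G)^2}=\sigma(\lambda)
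=\frac{\im(WW'^*)}{3\pi}=\frac{\gamma\nu'-\nu\gamma'}3.
\label{sigma}
\eeq
At high energy $\sigma/\nu'\approx\gamma$, which is the known inverse participation ratio inside the band~\cite{kol,ky}. We define
\beq
A_0=\int_{-\infty}^\infty\sigma(\lambda)\,\dd\lambda,\qquad A=2^{1/3}A_0,
\label{A0}
\eeq
so that $2A_0h^2=Aw^{4/3}$. The factor 2 accounts for the two edges.

\subsection{Time dependence}

The zeros of $\phi$ are $z_j=-\e^{\ii\pi/3}\alpha_j$. Its Hadamard product gives
\beq
W'=-\sum_j\frac1{(z-z_j)^2}=\ii\int_0^\infty\e^{\ii z\tau}U(\tau)\dd\tau,\qquad U=-\ii\tau\Theta(\tau).
\eeq
The free counterpart of $U$ is $U_0=(4\pi\ii\tau)^{-1/2}$. The area $X$ of a Brownian excursion obeys the Darling--Louchard formula (see~\cite{jan})
\beq
\mean{\exp(-\sqrt2\,s^{3/2}X)}=2\sqrt\pi\,s^{3/2}\sum_j\e^{-\alpha_js},
\eeq
which extends analytically to $\re s>0$. Taking $s=\e^{-\ii\pi/6}\tau$, we find
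\beq
U=U_0\,\mean{\e^{-(1-\ii)X\tau^{3/2}}},\qquad
\Delta(\tau)\equiv|U|^2-|U_0|^2=\frac{\mean{\e^{-2Z\tau^{3/2}}}-1}{4\pi\tau}.
\label{Delta}
\eeq

Next we integrate~(\ref{G2}) over $\lambda$ at fixed $\eta$. We have $W-W_0=\int_0^\infty\e^{\ii z\tau}(U-U_0)\dd\tau/\tau$. An integration by parts shows that $WW'^*-W_0W_0'^*$ and $(W-W_0)(W'+W_0')^*$ have integrals with the same imaginary part. Parseval's formula then gives
\begin{align}
\int\frac{\dd\lambda}{2\pi}\big(|W'|^2-|W_0'|^2\big)&=\int_0^\infty\e^{-2\eta\tau}\Delta(\tau)\,\dd\tau,\\
\int\frac{\dd\lambda}{2\pi}\im\big(WW'^*-W_0W_0'^*\big)&=-\int_0^\infty\e^{-2\eta\tau}\Delta(\tau)\,\frac{\dd\tau}\tau.
\label{pars}
\end{align}
The integrals on the left converge absolutely by~(\ref{Wasy}). Letting $\eta\to0$ in~(\ref{pars}), we obtain
\beq
A_0=-\frac23\int_0^\infty\Delta(\tau)\frac{\dd\tau}\tau.
\label{A0D}
\eeq
The function $\av{G^2}-W_0'^2$ is analytic and $O(|z|^{-5/2})$, so its integral over $\lambda$ vanishes. Altogether,
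\beq
\frac2\pi\int\Big(\av{(\im G)^2}-(\im W_0')^2\Big)\dd\lambda
=\int_0^\infty\e^{-2\eta\tau}\Big(\Pi(\tau)-\frac1{2\pi\tau}\Big)\dd\tau,
\label{lap}
\eeq
where
\beq
\Pi(\tau)=\frac1{2\pi\tau}+\frac23\,\Delta(\tau)-\frac43\int_0^\tau\Delta(\tau')\frac{\dd\tau'}{\tau'}.
\eeq
By~(\ref{A0D}), this is the function~(\ref{Pi}). Its limiting forms are
\begin{align}
\Pi(\tau)&\approx\frac1{2\pi\tau}\Big(1+\sqrt{\pi/2}\;\tau^{3/2}\Big)&&(\tau\to0),\\
\Pi(\tau)-2^{2/3}A&\approx\frac23\,\tau^2\,\e^{-\sqrt3\,\alpha_1\tau}&&(\tau\to\infty).
\label{late}
\end{align}

\subsection{Value of the amplitude}

For $\re Z>0$ we have $\int_0^\infty(1-\e^{-2Z\tau^{3/2}})\tau^{-2}\dd\tau=\Gamma(1/3)(2Z)^{2/3}$. Equations~(\ref{A0}), (\ref{Delta}) and~(\ref{A0D}) therefore yield the expression of $A$ announced in~(\ref{resA}).

It can be evaluated by hand. The first four moments of $X$ are $\sqrt{\pi/8}$, $5/12$, $15\sqrt{2\pi}/128$ and $221/1008$~\cite{jan}. Setting $Z=\sqrt{\pi/8}\,(1+\zeta)$, we get
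\[
\mean\zeta=\mean{\zeta^2}=0,\qquad\mean{\zeta^3}=-0.00528\dots,\qquad\mean{|\zeta|^4}<0.0085.
\]
Since $|1+s\zeta|\ge1-s$ for $0\le s\le1$, the remainder in the third-order Taylor expansion of $(1+\zeta)^{2/3}$ is at most $\frac{14}{81}|\zeta|^4$. The cubic coefficient is $\frac4{81}$, and so
\beq
A=\frac{\Gamma(1/3)}{6\pi^{2/3}}\,(0.99974\pm0.0015),\qquad\hbox{whence}\qquad0.2077<A<0.2085.
\eeq
The three fits reported in~\cite{l1} gave 0.207, 0.206 and 0.205.

\section{Particle on the lattice: finite times}
\label{times}

In this section the chain is infinite, and a superscript $(0)$ refers to $V=0$.

\subsection{States far from the band edges}

Let $|\lambda|\le2/h^2$ and $\eta\le1/h^2$. The ratio $g=1+hm$ of consecutive amplitudes has a law which is invariant under $g\mapsto-1/(g+V+h^2z-2)$. Following the geometric approach of~\cite{fhs}, we consider
\beq
\varrho=\frac{|m-m^{(0)}|^2}{b\,\im m},\qquad b=\im m^{(0)}.
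\eeq
This is a function of the hyperbolic distance between $g$ and $g^{(0)}$, and it is unchanged by $g\mapsto-1/g$. Hence $\varrho$ has the same law as
\[
\frac{|m-m^{(0)}+\sqrt{2h}\,v|^2}{(b+h\eta)(\im m+h\eta)},
\]
with $v$ independent of $m$. Its mean is finite because $g$ is bounded. Averaging over $v$, and using $b/\im m\le\varrho+2$, we obtain
\[
(b+h\eta)\av\varrho\le b\av\varrho+2h(\av\varrho+2)/b.
\]
With $\epsilon=2/(\eta b)$, this gives $\av\varrho\le4\epsilon$ whenever $\epsilon\le1/2$. By~(\ref{Gm}),
\[
\Big|\frac G{G^{(0)}}-1\Big|^2\le
\frac{3\big(|m_+-m^{(0)}|^2+|m_--m^{(0)}|^2+2hv_0^2\big)}{4\im m_+\im m_-}.
\]
The three variables on the right are independent, and $h\eta/b=|g^{(0)}|^{-2}-1$ is bounded. We conclude that
\beq
\av{|G-G^{(0)}|^2}\le C\epsilon\,|G^{(0)}|^2\qquad(\epsilon\le1/2).
\label{hyp}
\eeq
From $-1/G^{(0)}=2m^{(0)}+hz=\ii\sqrt{z(4-h^2z)}$ we read off
\beq
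|G^{(0)}|^2\le\frac1{2|z|},\qquad\epsilon\le\frac C{\eta\re\sqrt z},\qquad
\im G^{(0)}\le\frac\eta{|\lambda|^{3/2}}\quad(\lambda<0).
\eeq

Let $R$ be large, with $R\le1/h^2$. On $[R,2R]$ we choose $\eta=C/\sqrt R$, so that $\epsilon\le1/2$ and $\av{|G|^2}\le C/R$. On $[-2R,-R]$ we choose $\eta=R^{5/8}$, so that $\epsilon\le CR^{-3/4}$ and $\av{(\im G)^2}\le CR^{-7/4}$. Equation~(\ref{atoms}) gives
\beq
\av{S([R,2R])}\le CR^{-1/2},\qquad
\av{S^\eta([-2R,-R])}\le CR^{-1/8}\quad(\eta\le R^{5/8}).
\label{dyad}
\eeq

It remains to consider $\lambda\le-2/h^2$, that is, $E\ge4$. If $\chi$ is the corresponding spectral projector, the telescoping identity
\[
\chi|0\rangle=\sum_{n\ge0}\chi H^{-n-1}V(H^{(0)})^n|0\rangle
\]
bounds the root mean square norm of $\chi|0\rangle$ by $w\sum_n2^n/4^{n+1}=w/2$. The mean square of $\mu((-\infty,-2/h^2])$ is thus at most $w^2/h^2=2h$. Summing~(\ref{dyad}) over dyadic intervals, we obtain for large $K$
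\beq
\av{S\big((-\infty,-K]\cup[K,2/h^2]\big)}\le C\big(K^{-1/8}+h\big).
\label{tail}
\eeq

\subsection{Return probability}

For fixed $\eta>0$ we have
\beq
\int_0^\infty\e^{-2\eta h^2t}\big(\av{P(t)}-P^{(0)}(t)\big)\dd t
=\frac1\pi\int_{\mathbb R}\Big(\av{(\im G)^2}-(\im G^{(0)})^2\Big)\dd\lambda.
\label{abel}
\eeq
Consider the half-line $\lambda\le2/h^2$. On $[-K,K]$ the integrand converges boundedly to its white-noise value, by section~\ref{cont}. For $\lambda\ge K$ it is at most $C\lambda^{-5/4}$ in modulus, by~(\ref{hyp}).

For $\lambda\le-K$ we split $\mu$ at $-K/2$. The levels below this point contribute at most $C(K^{-1/8}+h)$ to the integral, by~(\ref{dyad}), the bound on the states with $E\ge4$, and the triangle inequality in $L^2$. The other levels contribute at most $C|G(\ii|\lambda|)|/|\lambda|$ to $\im G$. The mean square of $G(\ii|\lambda|)$ is at most $C/|\lambda|$. This follows from~(\ref{hyp}) if $|\lambda|\le1/h^2$, and from $|G(\ii|\lambda|)|\le1/(h|\lambda|)$ otherwise. These levels, and the free term, thus contribute $O(K^{-2})$.

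Letting $h\to0$, then $K\to\infty$, and adding the other half-line, we see that~(\ref{abel}) converges to~(\ref{lap}). Now $P^{(0)}(t)=J_0(2t)^2$. The function $h^{-2}P^{(0)}(\tau/h^2)$ is bounded by $C/\tau$ and converges weakly to $1/(2\pi\tau)$. Taking the difference of~(\ref{abel}) at $\eta$ and at $\eta+1/2$, we find that the Laplace transform of the positive measure
\[
(1-\e^{-\tau})\,h^{-2}\,\av{P(\tau/h^2)}\,\dd\tau
\]
converges to that of $(1-\e^{-\tau})\Pi(\tau)\dd\tau$. The continuity theorem for Laplace transforms proves~(\ref{resP}).

\section{Particle on the lattice: stationary state}
\label{stat}

To exchange the limits $\eta\to0$ and $h\to0$, we need localization estimates which are uniform in $h$. At fixed disorder strength, exponential bounds of this kind are known~\cite{gz}. We use the elimination of double resonances, in the spirit of~\cite{bs,buc,jz}, and count resonances with Jensen's formula. The chain may be finite or infinite, and $J$ is a fixed compact interval.

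\subsection{Growth of solutions}

We first show that there is $\kappa>0$ such that, for every $\lambda\in J$ and every real unit vector $e$ of initial data,
\beq
{\rm Prob}\big(|\psi(\ell)|\le2\e^{\kappa\ell}\big)\le C\e^{-c\ell}.
\label{grow}
\eeq

Furstenberg's theory applies to white noise~\cite{dl}. It gives $\ell^{-1}\av{\ln\|M_\ell e\|}\to\gamma(\lambda)>0$, uniformly in $e$~\cite[ch.~III]{bl}. By convergence in law, (\ref{mom}) and compactness, $J$ is covered by finitely many intervals, on each of which $\av{\ln\|M_{\ell_0}e\|}\ge1$ holds on the lattice for some $\ell_0$, all $e$ and all small $h$. Since $|\ln\|Me\||\le\ln\|M\|$, we get
\[
\av{\|M_{\ell_0}e\|^{-\theta}}\le1-\theta+C\theta^2<1
\]
for small $\theta>0$. Iterating over independent blocks, we find that $\|M_\ell e\|\ge\e^{c\ell}$, except with probability $C\e^{-c\ell}$. By reflection the same holds for $M_\ell^{-1}$, and hence for the transpose $M_\ell^T$.

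To pass from the norm to the component $\psi(\ell)$, we use the following consequence of the singular value decomposition. If $\det M=1$, and if two unit vectors obey $\|Me\|\ge3$ and $\|M^Te'\|\ge3$, then $|e'\cdot Me|\ge1/\|M\|$. We apply this to the last stretch of length $\theta\ell$, conditionally on the rest. Together with~(\ref{mom}), it gives $|\psi(\ell)|\ge\e^{c(1-\theta)\ell-C\theta\ell}$ outside an event of exponentially small probability. A small $\theta$ proves~(\ref{grow}).

\subsection{Uniform localization}

Consider the box $[r-\ell,r+\ell]$. Let $\varphi$ be the solution which vanishes, with unit slope, at the right end of the box, or at the right end of the chain if that comes first. Define the polynomial
\beq
p(\lambda)=\varphi(r-\ell)^2-\e^{2\kappa\ell}\varphi(r)^2.
\eeq
Let ${\cal R}_r$ be the set of $\lambda\in J$ where either $p$ or its mirror image is non-positive. (We drop $p$ if $r-\ell$ lies outside the chain, and likewise for its mirror image.) This set depends only on the potential strictly inside the box. It has three further properties.

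\begin{enumerate}
\item A given $\lambda$ belongs to ${\cal R}_r$ with probability at most $C\e^{-c\ell}$. This is~(\ref{grow}), applied from $r$ to $r-\ell$, conditionally on the right half of the box.

\item If $\lambda_n\in J\setminus{\cal R}_r$, solving the Dirichlet problem in the box gives
\beq
|\psi_n(r)|\le\e^{-\kappa\ell}\big(|\psi_n(r-\ell)|+|\psi_n(r+\ell)|\big),
\label{box}
\eeq
with $\psi_n=0$ outside the chain.

\item Except with probability $C\e^{-c\ell}$, the set ${\cal R}_r$ consists of at most $C\ell$ closed intervals. Indeed, by~(\ref{mom}) and~(\ref{grow}), we then have $|p|\le\e^{C\ell}$ on a fixed large disc centered at the midpoint of $J$, and $p\ge\e^{-C\ell}$ at that midpoint. Jensen's formula bounds the number of zeros in $J$ by $C\ell$.
\end{enumerate}

Take two sites $r$ and $r'$, and let $\ell$ be half their distance, rounded down to a multiple of $h$. The sets ${\cal R}_r$ and ${\cal R}_{r'}$ are independent. If they meet, an endpoint of one of them belongs to the other. By the first and third properties, this has probability at most $C(1+\ell)\e^{-c\ell}$. If they do not meet, every eigenfunction with energy in $J$ obeys~(\ref{box}) at $r$ or at $r'$. Using~(\ref{local}), we arrive at
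\beq
\av{\sum_{\lambda_n\in J}\psi_n(r)^2\psi_n(r')^2}\le C\e^{-c|r-r'|}.
\label{loc}
\eeq
On the exceptional event we have bounded the sum by $C\beta_r\beta_{r'}$ and used the Cauchy--Schwarz inequality, these two factors being independent for $|r-r'|>3$.

\subsection{Close levels}

Choose any site as the origin. Let $D(\delta)$ be the sum of $\psi_n(0)^2\psi_k(0)^2$ over the pairs of distinct levels in $J$ with $|\lambda_n-\lambda_k|\le\delta$. We claim that
\beq
\av{D(\delta)}\to0\qquad(\delta\to0),
\label{close}
\eeq
uniformly in $h$, in the chain and in the origin.

Call a state with energy in $J$ \emph{confined} if $\int_{|s|>\ell}\psi_n^2\le1/4$ and $\psi_n(0)^2\ge\ell^{-2}$. By~(\ref{loc}), the states which violate the first condition have a mean total weight at most $C\e^{-c\ell}$ at the origin. The number of states which obey it is at most $\frac43\int_{-\ell}^\ell\mu_s(J)\dd s$, whose mean is at most $C\ell$. The unconfined states therefore have a mean total weight at most $C/\ell$.

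Suppose that two confined states have $|\lambda_n-\lambda_k|\le\delta$, and form
\[
\chi=\psi_k(0)\psi_n-\psi_n(0)\psi_k,\qquad\|\chi\|^2=\psi_n(0)^2+\psi_k(0)^2\ge2\ell^{-2}.
\]
At least half of $\|\chi\|^2$ comes from $[-\ell,\ell]$. On the other hand $\chi(0)=0$, while $\chi'(0)$ is the Wronskian of the two states, so that
\[
|\chi'(0)|=\Big|(\lambda_n-\lambda_k)\int_{s>0}\psi_n\psi_k\Big|\le\delta.
\]
Moreover $\|(\K-\lambda_n)\chi\|\le\delta\|\chi\|$. Variation of constants gives $\int_{-\ell}^\ell\chi^2\le{\cal X}\delta^2(1+\|\chi\|^2)$, where ${\cal X}$ is a polynomial in $\ell$ and in the supremum of the norms of the transfer matrices within $[-\ell,\ell]$. Hence ${\cal X}\delta^2\ge1/(2+\ell^2)$. By~(\ref{mom}), at fixed $\ell$ the probability of this event goes to zero uniformly as $\delta\to0$.

Outside this event, $D(\delta)$ is at most $2\mu_0(J)$ times the weight of the unconfined states. Taking $\ell$ large, we see that $D(\delta)\to0$ in probability, uniformly. The bound $D\le C\beta_0^2$ and uniform integrability yield~(\ref{close}).

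\subsection{The weak-disorder law}

Let $\omega(\lambda)\ge0$ be continuous and supported in the interior of $J$, and consider
\[
\frac{2\eta}\pi\int\omega(\lambda)\big(\im G(\lambda+\ii\eta)\big)^2\dd\lambda.
\]
On the support of $\omega$, the levels outside $J$ contribute at most $C\eta\beta_0$ to $\im G$. The levels in $J$ give a double sum with weights $\psi_n(0)^2\psi_k(0)^2$. Its kernel is at most $C\eta^2/((\lambda_n-\lambda_k)^2+4\eta^2)$, and converges uniformly to $\omega(\lambda_n)$ on the diagonal. By~(\ref{local}) and~(\ref{close}), the integral converges in mean to $\sum_n\omega(\lambda_n)\psi_n(0)^4$ as $\eta\to0$, uniformly in $h$ and in the chain. The limits can thus be exchanged, and~(\ref{sigma}) gives
\beq
\av{\sum_n\omega(\lambda_n)\psi_n(r)^4}\to\int\omega(\lambda)\sigma(\lambda)\dd\lambda\qquad(h\to0,\ d\to\infty).
\label{window}
\eeq
Combining this with~(\ref{tail}), and adding both edges, we obtain $\av Q/h^2\to2A_0$. This is~(\ref{resA}).

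For finite chains, (\ref{window}) gives $\liminf_N\av T/N\ge(2A_0-o(1))h^2$. Conversely, at fixed $w$, the measure $\mu_r$ converges weakly to that of the infinite chain as both ends recede. The mass of the diagonal under $\mu_r\otimes\mu_r$ is upper semicontinuous, and $Q_{aa}\le1$. Hence $\limsup_N\av T/N\le\av Q$, which completes the proof of the first statement of section~\ref{gal}.

\section{Particle on a finite chain: ballistic to localized crossover}
\label{fss}

We now assume that $v$ has finite moments of all orders. The rescaled length of the chain is $L=(N+1)h$, and the levels are numbered from the upper edge. We recall that $I_n^{(0)}=3/(2(N+1))$, except for a level at the band center~\cite{l1}.

\subsection{Two estimates}

Let $\beta=\max|B|$ over the chain, with $B(0)=0$. Its $L^p$ norms are at most $C_p\sqrt L$. For a normalized $\psi$, summation by parts gives $|\int\psi^2\dd B|\le\frac12\|\psi'\|^2+2\beta^2$, and we have $\int\psi^4\le\max\psi^2\le\|\psi'\|$. The min-max principle then yields
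\beq
\tfrac12\lambda_n^{(0)}-2\beta^2\le\lambda_n\le\tfrac32\lambda_n^{(0)}+2\beta^2,\qquad
NI_n\le C(n+L\beta),
\label{crude}
\eeq
where $\lambda_n^{(0)}$ is comparable to $n^2/L^2$.

Next, at energy $E=2\cos q$, the solution with the same initial data as a free solution $\psi^{(0)}$ obeys
\beq
\psi_a=\psi_a^{(0)}-\sum_{0<a'<a}\frac{\sin q(a-a')}{\sin q}\,V_{a'}\psi_{a'}.
\eeq
The addition formula for the sine splits this sum into two martingales. Consider $k$ sites, and assume that $k|\im q|$ and $\epsilon^2=k|w|^2/|\sin q|^2$ are bounded; here $w$ may be complex. The inequalities of Burkholder and Gronwall give, for every $p\ge2$,
\beq
\Big\|\max_{a\le k}|\psi_a-\psi_a^{(0)}|\Big\|_{L^p}\le C_p\,\epsilon\,\max_{a\le k}|\psi_a^{(0)}|.
\label{volt}
\eeq

\subsection{The scaling function}

Let $n_0=\lceil(1+L)^{7/4}\rceil$. We first prove that
\beq
N\,\big|\av{I_n}-I_n^{(0)}\big|\le\frac{CL^3}{n^2}\qquad\Big(n_0\le n\le\frac{N+1}2\Big).
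\label{high}
\eeq
Put $\epsilon=L^{3/2}/n$, so that $\epsilon\le n^{-1/7}$. Take $q=(n\pi+\theta)/(N+1)$ and $\psi_a^{(0)}=\sin qa$, and replace $V$ by $\xi V$. Let $\Sigma$ be the supremum of $|\psi_a-\sin qa|$ over $a\le N+1$ and complex $|\theta|\le1$, $|\xi|\le1/\epsilon$. By~(\ref{volt}) and Cauchy's formula on discs twice as large, all moments of $\Sigma$ are bounded. The Schwarz lemma gives $|\psi_a-\sin qa|\le\Sigma\epsilon|\xi|$.

Let $|\xi|\le\rho=c/(\epsilon(1+\Sigma))$, with $c$ small. Then $\psi_{N+1}=(-1)^n\sin\theta+O(c)$ has a single zero in the unit disc, by Rouch\'e's theorem. This zero is analytic in $\xi$ and of order $c$. Evaluated there, the ratio
\[
{\cal F}(\xi)=N\,\frac{\sum_a\psi_a^4}{\big(\sum_a\psi_a^2\big)^2}
\]
is analytic and bounded by a constant. For real $\xi$ it equals $NI_n$, because levels do not cross. Cauchy's estimates give
\[
\big|NI_n-NI_n^{(0)}-{\cal F}'(0)\big|\le C\rho^{-2}+NI_n\,{\bf1}_{\rho<2}.
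\]
The derivative ${\cal F}'(0)$ is linear in $V$ and has zero mean. The mean of $\rho^{-2}$ is at most $C\epsilon^2$. The event $\rho<2$ has probability at most $C\epsilon^{18}$, so that by~(\ref{crude}) the last term has a mean at most $Cn\epsilon^9\le C\epsilon^2$. This proves~(\ref{high}).

Now let $Nw^{2/3}\to x$, so that $L\to2^{-1/3}x$. The eigenvalues are the simple zeros of an entry of $M_L$, and they are bounded below by~(\ref{crude}). The convergence of the transfer matrices thus implies that each $\psi_n$ converges in law to the $n$th Dirichlet eigenfunction of the white-noise operator on $[0,L]$. By~(\ref{crude}), $N\av{I_n}$ converges as well. The bound~(\ref{high}) allows us to sum over $n$. We obtain~(\ref{resF}), with
\beq
\Phi(x)=2\sum_{n\ge1}\bigg(L\;\av{\int_0^L\psi_n(r)^4\,\dd r}-\frac32\bigg),\qquad L=2^{-1/3}x,
\label{Phi}
\eeq
where the $\psi_n$ are these white-noise eigenfunctions.

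\subsection{Matching with the localized regime}

Let $h\to0$ and $L\to\infty$, and set $T_\Lambda=\sum_{\lambda_n\le\Lambda}I_n$. We claim that
\beq
\frac{\av{T_\Lambda}}{Nh^2}\to A_0\qquad\hbox{if}\quad\Lambda\to\infty,\quad\Lambda\le2/h^2,\quad\Lambda/L^2\to0.
\label{TL}
\eeq
The window $|\lambda|\le K$ is treated by~(\ref{window}) at sites far from the ends, and by~(\ref{local}) at the others. It remains to bound the two tails.

For $\lambda\in[R,2R]$ with $K/2\le R\le\Lambda/2$, choose $\ell=\min(R,L/3)$ and $\eta=\sqrt R/\ell$. Starting from any site, consider a stretch of length $\theta\ell$, with $\theta\le1$, on the longer side of the chain. Then~(\ref{volt}) applies with $\epsilon^2\le C\theta$. Every free solution obeys
\[
\sum_{a\le k}|\psi_a^{(0)}|^2\ge ck\max_{a\le k}|\psi_a^{(0)}|^2.
\]
This follows from compactness when $k|q|$ is bounded, and from the near orthogonality of $\e^{\pm\ii qa}$ when it is large. We apply~(\ref{volt}) with $p=6$ to a basis of solutions. Except with probability $C\theta^3$, every solution then obeys $\int_0^{\theta\ell}|\psi|^2\ge c\theta\ell|\psi(0)|^2$, and~(\ref{ward}) gives $|G|\le C/(\theta\sqrt R)$. Hence $\av{|G|^2}\le C/R$, and by~(\ref{atoms})
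\beq
\av{S_r([R,2R])}\le C\big(R^{-1/2}+R^{1/2}/L\big).
\eeq
The range $[K,\Lambda]$ thus contributes at most $C(K^{-1/2}+\Lambda^{1/2}/L)$ to~(\ref{TL}).

For $\lambda\le-K$, cut the chain into cells of length about one, centered at points $r_j$. Summation by parts in each cell gives $\K\ge\frac12\K^{(0)}-Y$, where the potential $Y$ equals $Y_j=C\beta_{r_j}^2$ in cell $j$. For $\lambda_n\le-K$ we therefore have
\[
I_n/h\le1+\tfrac14\|\psi_n'\|^2\le\big\langle\psi_n\big|\,Y-K+1-\tfrac14\K^{(0)}\big|\psi_n\big\rangle.
\]
The sum over these levels is at most the sum of the positive eigenvalues of the operator on the right. Decoupling the cells with Neumann conditions bounds it by $C\sum_jY_j^{3/2}{\bf1}_{Y_j>K-1}$, whose mean is at most $CL/K$. This tail contributes at most $C/K$, and~(\ref{TL}) follows.

Fix a small constant $c_0$. If $h^2L^{3/2}\ge c_0$, we take $\Lambda=2/h^2$ in~(\ref{TL}) and add both edges. Since $T^{(0)}\le3/2$ and $Nh^2\ge cL^{1/4}$, this gives~(\ref{resL}).

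If $h^2L^{3/2}<c_0$, we set apart the first $n_0$ levels at each edge. By~(\ref{high}), the other levels contribute $O(L^{5/4}/N)$ to $\av T-T^{(0)}$. The free values $I_n^{(0)}$ of the levels set apart sum to $O(L^{7/4}/N)$. Both terms are negligible with respect to $Nh^2\approx L^2/N$. By~(\ref{crude}), $\lambda_{n_0}$ lies between $cL^{3/2}$ and $CL^{3/2}\le2/h^2$, except on an event whose probability is smaller than any power of $1/L$. On that event, (\ref{crude}) bounds $N$ times the sums involved by a polynomial in $L$ and $\beta$, so that its contribution is negligible. Applying~(\ref{TL}) with these two values of $\Lambda$ proves~(\ref{resL}) in this case too.

Finally, letting $x\to\infty$ slowly enough in~(\ref{resF}) and comparing with~(\ref{resL}), we obtain $\Phi(x)/x^2\to A$.

\section{Discussion}
\label{disc}

The weak-disorder laws proposed in~\cite{l1} have been established, and their amplitude has been found exactly. The power law $\av Q\approx Aw^{4/3}$ requires nothing more than a finite variance. A single constant $A=0.208\dots$ governs the infinite chain and every finite chain much longer than $w^{-2/3}$.

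The same calculation describes how the stationary state is reached. Averaged over its fast oscillations, the return probability follows the ballistic law $1/(2\pi t)$ up to times of order $w^{-4/3}$. It then levels off according to the universal function~(\ref{Pi}). By~(\ref{late}), this function relaxes exponentially, at a rate which in the original units is
\beq
\frac1{t_{\rm eq}}=2^{-2/3}\sqrt3\,\alpha_1\,w^{4/3}\approx2.551\,w^{4/3}.
\eeq
Equilibration at the starting point thus occurs long before the scattering time of generic band states, which is of order $w^{-2}$. The exponential law may be contrasted with the power-law approach found in thick wires~\cite{ko}. It concerns the scaling limit, and does not exclude slower tails of relative size $o(1)$ at fixed $w$.

Two questions remain open. Our arguments give no rate of convergence as $w\to0$. The crossover function $\Phi$ is characterized by the convergent series~(\ref{Phi}), and its growth at infinity is known exactly, but we have no closed form for it at finite $x$. Obtaining one would require an analogue of~(\ref{G2}) for a sample of finite length.

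\begin{thebibliography}{99}

\bibitem{ge} Gogolin C and Eisert J 2016 {\it Rep. Prog. Phys.} {\bf 79} 056001

\bibitem{l1} Luck J M 2016 An investigation of equilibration in small quantum systems: the example of a particle in a 1D random potential {\it J. Phys. A} {\bf 49} 115303 (arXiv:1510.06163)

\bibitem{l2} Luck J M 2017 Equilibration properties of small quantum systems: further examples, arXiv:1702.05909

\bibitem{fl} Frisch H L and Lloyd S P 1960 {\it Phys. Rev.} {\bf 120} 1175

\bibitem{hal} Halperin B I 1965 {\it Phys. Rev.} {\bf 139} A104

\bibitem{dg} Derrida B and Gardner E 1984 {\it J. Physique} {\bf 45} 1283

\bibitem{ssb} Sadel C and Schulz-Baldes H 2007 {\it Ann. Henri Poincar\'e} {\bf 8} 1595

\bibitem{kol} Kolokolov I V 1993 {\it JETP} {\bf 76} 1099

\bibitem{ky} Kravtsov V E and Yudson V I 2011 {\it Ann. Phys.} {\bf 326} 1672 (arXiv:1011.1480)

\bibitem{ko} Khalaf E and Ostrovsky P M 2017 Dynamics of Anderson localization in disordered wires, arXiv:1707.03369

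\bibitem{dl} Dumaz L and Labb\'e C 2022 Anderson localization for the 1-d Schr\"odinger operator with white noise potential, arXiv:2212.04862

\bibitem{fy} Fyodorov Y V 2026 The $N$-channel white-noise Schr\"odinger operator in all three Dyson classes. I, arXiv:2611.21067

\bibitem{ckm} Carmona R, Klein A and Martinelli F 1987 {\it Commun. Math. Phys.} {\bf 108} 41

\bibitem{ek} Ethier S N and Kurtz T G 1986 {\it Markov Processes: Characterization and Convergence} (New York: Wiley)

\bibitem{jan} Janson S 2007 {\it Probab. Surv.} {\bf 4} 80

\bibitem{fhs} Froese R, Hasler D and Spitzer W 2007 {\it Commun. Math. Phys.} {\bf 269} 239

\bibitem{gz} Ge L and Zhao X 2020 {\it J. Funct. Anal.} {\bf 278} 108470

\bibitem{bs} Bourgain J and Schlag W 2000 {\it Commun. Math. Phys.} {\bf 215} 143

\bibitem{buc} Bucaj V, Damanik D, Fillman J, Gerbuz V, VandenBoom T, Wang F and Zhang Z 2017 Localization for the one-dimensional Anderson model via positivity and large deviations for the Lyapunov exponent, arXiv:1706.06135

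\bibitem{jz} Jitomirskaya S and Zhu X 2018 Large deviations of the Lyapunov exponent and localization for the 1D Anderson model, arXiv:1803.10697

\bibitem{bl} Bougerol P and Lacroix J 1985 {\it Products of Random Matrices with Applications to Schr\"odinger Operators} (Boston: Birkh\"auser)

\end{thebibliography}

\end{document}
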